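\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand\PU{{\textup{PU}}}
\newcommand\SL{{\textup{SL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ruled ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth toroidal compactification of a ball quotient
surface which has Kodaira dimension $-\infty$. It is ruled over an
elliptic curve, has four cusps, and has the volume of a fake
projective plane. We then determine the classes of the
Enriques--Kodaira classification which contain a compactification of a
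complex hyperbolic manifold of finite volume. Every algebraic class
does, except for the surfaces ruled over a curve of genus at least $2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $B\subset\bbC^2$ be the unit ball. By a {\it complex hyperbolic
surface} we mean a manifold $M=B/\Gamma$, where
$\Gamma\subset\PU(2,1)$ is a torsion-free lattice. Its volume is a
fixed multiple of its Euler number. If $M$ is not compact and the
parabolic elements of $\Gamma$ are unipotent, then adding an elliptic
curve at each cusp gives a smooth projective surface, the {\it smooth
toroidal compactification} of $M$ (\cite{AMRT}, \cite{Mok}).

A compact $M$ is of general type. Fake projective planes, classified in
\cite{PY} and \cite{CS}, are examples with Euler number $3$. Keum
\cite{Ke} showed that their quotients by automorphisms of order $7$
have Kodaira dimension $1$, although these quotients have only three
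singular points. This leads one to ask how far from general type a ball
quotient can be, when no branch curves are allowed in the ball.

For surfaces with cusps this is part of the problem, raised for
instance in \cite{DS1}, of deciding which projective surfaces are
smooth toroidal compactifications. Hirzebruch \cite{Hi} and Holzapfel
\cite{Ho} found examples birational to abelian surfaces. The elliptic
modular surface of level $6$ is an example of Kodaira dimension $1$
(see \cite{Mo2}), and is a limiting case of Livn\'e's construction
\cite{Li}. It was asserted in \cite{Mo1} that an irregular example with
$\kappa\le0$ must be birational to an abelian surface. Di Cerbo and
Stover (\cite{DS2}, \cite{DS3}) disproved this for $\kappa=0$ by
constructing bielliptic examples. Ruled surfaces do occur as quotients
of $B$ by lattices with torsion (see e.g. \cite{St}), but to our
knowledge no smooth toroidal compactification with $\kappa=-\infty$ has
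been found. Our main result supplies one.

\begin{theorem}\label{main}
There is a complex hyperbolic surface with Euler number $3$ which has a
smooth toroidal compactification $Y_0$ with the following properties.
\begin{enumerate}
\item[(1)] There is a morphism from $Y_0$ to an elliptic curve with
general fibre $\bbP^1$. It has one singular fibre, a chain of $4$
rational curves. In particular $\kappa(Y_0)=-\infty$.
\item[(2)] The boundary consists of $4$ elliptic curves. They have
degrees $1$, $3$, $4$, $12$ over the base, and self-intersections
$-1$, $-3$, $-2$, $-6$, respectively.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
For each $m\ge1$ there is a smooth toroidal compactification with
Euler number $3m$ and Kodaira dimension $-\infty$.
\end{corollary}

Thus all four values of the Kodaira dimension occur among smooth
toroidal compactifications of surfaces. In dimension at least $3$ the
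canonical divisor of a smooth toroidal compactification is nef
\cite{DD}, so Theorem \ref{main} has no analogue there.

The construction rests on one observation. The fibrewise inversion of
the elliptic modular surface of level $6$ fixes no point outside the
boundary, even on the singular fibres. Dividing by it preserves the
complex hyperbolic structure, and turns the elliptic fibres into
rational ones.

If we drop the condition on parabolic elements, we can say exactly
which classes of surfaces occur.

\begin{theorem}\label{main2}
The following statements hold.
\begin{enumerate}
\item[(1)] No complex hyperbolic surface is birational to
$C\times\bbP^1$ with $g(C)\ge2$.
\item[(2)] Each of the remaining classes of algebraic surfaces, namely
rational, ruled over an elliptic curve, abelian, bielliptic, K3,
Enriques, properly elliptic, and general type, contains a surface
birational to a complex hyperbolic surface $M$. Except possibly in the
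properly elliptic class, $M$ can be chosen with Euler number $3$.
\end{enumerate}
\end{theorem}

The rational, K3 and Enriques examples are quotients of covers of the
surfaces of Hirzebruch and Holzapfel. Finite quotients of those
surfaces have been studied before (see e.g. \cite{KK}, \cite{St}); what
we need is a choice of groups whose fixed points all lie on the
boundary. These three examples have parabolic elements which are not
unipotent. We have not been able to decide whether a smooth toroidal
compactification can be rational, or birational to a K3 or an Enriques
surface, so the list of classes for smooth toroidal compactifications
remains incomplete.

\bigskip
{\bf Notation}

\medskip\noindent
$D_1\sim D_2$ : numerical equivalence of divisors.\\
$e(X)$, $\kappa(X)$, $q(X)$ : Euler number, Kodaira dimension,
irregularity.\\
$g(C)$ : genus of a smooth curve $C$.\\
$(-n)$-curve : a copy of $\bbP^1$ with self-intersection $-n$.\\
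$I_n$ : a reduced singular fibre which is a cycle of $n$ rational
curves.\\
$\omega=e^{2\pi i/3}$.

\section{Preliminary Results}

We recognize ball quotients by the equality case of the logarithmic
Bogomolov--Miyaoka--Yau inequality (\cite{Ko}, \cite{TY}; see
\cite{Hi} and \cite{DS3} for its use in this form).

\begin{theorem}\label{unif}
Let $Y$ be a smooth projective surface, and let $D\neq0$ be a sum of
disjoint smooth elliptic curves on $Y$. Assume that
\begin{enumerate}
\item[(1)] $(K_Y+D)\cdot R>0$ for every irreducible curve
$R\not\subset D$;
\item[(2)] $(K_Y+D)^2=3e(Y)>0$.
\end{enumerate}
Then $Y\setminus D$ is a complex hyperbolic surface, and $Y$ is its
smooth toroidal compactification. Conversely, every smooth toroidal
compactification satisfies \textup{(1)} and \textup{(2)}.
\end{theorem}

Note that $e(Y)=e(Y\setminus D)$, and that $K_Y+D$ has degree $0$ on
each component of $D$. So the hypotheses imply that $K_Y+D$ is nef and
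big. If $Y'\to Y$ is finite \'etale and $D'$ is the preimage of $D$,
then they hold for $(Y,D)$ if and only if they hold for $(Y',D')$.

We next collect some restrictions on ball quotients of small Kodaira
dimension. The first one is Theorem \ref{main2} (1).

\begin{proposition}\label{genus}
If a complex hyperbolic surface $M$ is birational to $C\times\bbP^1$,
then $g(C)\le1$.
\end{proposition}

\begin{proof}
By Liouville's theorem every holomorphic map $\bbC\to M$ is constant.
In particular $M$ contains no complete rational curve, so it is not
compact. Some finite Galois cover of $M$ has a smooth toroidal
compactification (\cite{Hu}, \cite{Mok}). Divide this compactification
by the Galois group and resolve the quotient singularities. We obtain a
smooth projective surface $Y\supset M$ in which each component of
$Y\setminus M$ has geometric genus at most $1$.

Suppose that $g(C)\ge2$. The ruling is then a morphism $Y\to C$ which
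contracts every component of $Y\setminus M$. Its general fibre is a
complete rational curve in $M$, a contradiction.
\end{proof}

The second restriction shows that the compact quotients with isolated
singularities, such as those of \cite{Ke}, cannot be irrational ruled.

\begin{proposition}\label{compact}
Let $\Gamma\subset\PU(2,1)$ be a cocompact lattice whose nontrivial
elements have at most isolated fixed points in $B$. Let
$\nu:Y\to B/\Gamma$ be the minimal resolution. If $\kappa(Y)\le0$,
then $q(Y)=0$.
\end{proposition}

\begin{proof}
The exceptional locus $N$ of $\nu$ consists of rational curves. The
complement $Y\setminus N$ is covered by an open subset of $B$, so every
holomorphic map $\bbC\to Y\setminus N$ is constant.

Suppose that $q(Y)>0$. If $Y$ is ruled, then $N$ lies in fibres of the
ruling, and a general fibre avoids it, which is impossible. Otherwise
the minimal model $Y'$ of $Y$ is abelian or bielliptic. It contains no
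rational curve, so $Y\to Y'$ contracts $N$. If $Y=Y'$, then $N$ is
empty and $Y$ is covered by $\bbC^2$, which is again impossible. If
$Y\ne Y'$, let $R$ be the $(-1)$-curve created by the last blow-up. It
meets the rest of the exceptional locus of $Y\to Y'$ in at most $2$
points, and $R\not\subset N$ by the minimality of $\nu$. Hence
$R\setminus N$ contains a copy of $\bbC^*$, a contradiction.
\end{proof}

The third restriction shows that the fibres of a ruled example must
have many punctures. It will also give a check on our construction.

\begin{proposition}\label{fifteen}
Let $Y$ be a smooth toroidal compactification with boundary $D$, with
$\kappa(Y)=-\infty$ and $q(Y)>0$. Let $F$ be a fibre of the ruling
$Y\to C$, and put $d=D\cdot F$. Then $C$ is elliptic, $D\to C$ is
\'etale, and all fibres are reduced. Moreover
\begin{equation}\label{nodes}
\sum_{p} j_p(d-j_p)=4(d-1)\,e(Y),
\end{equation}
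where $p$ runs over the nodes of the fibres, and $j_p$, $d-j_p$ are the
numbers of points of $D$ on the two sides of $p$ in its fibre. In
particular $d\ge15$.
\end{proposition}

\begin{proof}
By Proposition \ref{genus}, $g(C)=1$. The fibres are trees of rational
curves, so every component of $D$ dominates $C$, and is \'etale over
it. Thus $D$ meets the fibres transversally at smooth points. Each
fibre component meets $D$ in at least $3$ points, by Liouville's
theorem, and so has multiplicity $1$. It follows that $d\ge3$ and that
the number of nodes is $e(Y)$.

Since $\chi(\calO_Y)=0$, we have $K_Y^2=-e(Y)$. By adjunction
$(K_Y+D)^2=K_Y^2-D^2$, hence $-D^2=4e(Y)$.

An \'etale base change multiplies both sides of \eqref{nodes} by its
degree, so we may assume that $D$ consists of $d$ sections. For two of
them, $s$ and $s'$, we claim that $-s^2-s'^2$ is the number of nodes
separating $s$ from $s'$. Indeed, every end component of a reduced
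singular fibre is a $(-1)$-curve. Contract successively those which
meet neither $s$ nor $s'$. Each fibre becomes a chain from $s$ to $s'$.
Now contract successively the end components meeting $s$. Each such
contraction removes a separating node, raises $s^2$ by $1$, and keeps
the sections disjoint. We end with two disjoint sections of a
$\bbP^1$-bundle, whose self-intersections add up to $0$. This proves
the claim.

Summing over all pairs gives $(d-1)(-D^2)=\sum_p j_p(d-j_p)$, which is
\eqref{nodes}. Since $j_p(d-j_p)\le d^2/4$, we get $d^2\ge16(d-1)$.
With $d\ge3$, this forces $d\ge15$.
\end{proof}

\section{The Case : Ruled over an Elliptic Curve}

Let $f:S\to C$ be the elliptic modular surface of level $6$. We use the
following standard facts (\cite{Sh}, \cite{BH}).
\begin{enumerate}
\item[(a)] The modular curve $C=X(6)$ has genus $1$ and $12$ cusps. The
singular fibres of $f$ lie over the cusps, and all are of type $I_6$.
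\item[(b)] The points of order dividing $6$ on the fibres form $36$
disjoint sections, which make up a group $(\bbZ/6\bbZ)^2$.
\item[(c)] The group $\SL_2(\bbZ/6\bbZ)$ acts on $S$, preserving the
fibration and permuting these sections by its linear action on
$(\bbZ/6\bbZ)^2$. The element $-1$ acts as the fibrewise inversion
$\iota$, and $\SL_2(\bbZ/6\bbZ)/\{\pm1\}$ acts faithfully on $C$.
\end{enumerate}
Let $\Sigma$ be the sum of the $36$ sections, $\pi:S\to
Y=S/\langle\iota\rangle$ the quotient map, and $D=\pi(\Sigma)$ with its
reduced structure. We first prove the following:

\begin{proposition}\label{Y}
The surface $Y$ is a smooth toroidal compactification with boundary
$D$. It is ruled over $C$, and $e(Y)=36$.
\end{proposition}

The proof consists of three lemmas. By (a), $e(S)=72$ and
$\chi(\calO_S)=6$. The canonical bundle formula and adjunction give
\begin{equation}\label{KS}
K_S\sim 6F,\qquad s^2=-6,
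\end{equation}
where $F$ is a fibre and $s$ is any section of $f$.

Write a singular fibre as a cycle $\sum\Theta_k$, $k\in\bbZ/6\bbZ$. Its
smooth locus is the group $\bbC^*\times\bbZ/6\bbZ$, where
$\bbC^*\times\{k\}\subset\Theta_k$. This group has exactly $36$
elements of order dividing $6$. By (b), these are the points at which
the fibre meets $\Sigma$. In particular
\begin{equation}\label{six}
\Sigma\cdot\Theta_k=6\quad\text{for all }k.
\end{equation}

\begin{lemma}\label{fix}
The fixed locus of $\iota$ is the union of the $4$ sections of order
dividing $2$.
\end{lemma}

\begin{proof}
This is clear on the smooth fibres. On the smooth locus of a singular
fibre we have $\iota(u,k)=(u^{-1},-k)$. The fixed points there are
$(\pm1,0)$ and $(\pm1,3)$, and they lie on the $4$ sections. The node
$\Theta_k\cap\Theta_{k+1}$ is sent to
$\Theta_{-k-1}\cap\Theta_{-k}$. As $2k+1\ne0$ in $\bbZ/6\bbZ$, no node
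is fixed.
\end{proof}

\begin{lemma}\label{shape}
The surface $Y$ is smooth, and the following hold.
\begin{enumerate}
\item[(1)] The general fibre of $Y\to C$ is $\bbP^1$. There are $12$
singular fibres, each a chain $R_0+R_1+R_2+R_3$ of type
$$(-1)\textrm{---}(-2)\textrm{---}(-2)\textrm{---}(-1).$$
In particular $e(Y)=36$.
\item[(2)] $D$ consists of $20$ disjoint sections, $4$ of
self-intersection $-12$ and $16$ of self-intersection $-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{fix}, $\iota$ has no isolated fixed point, so $Y$ is
smooth.

(1) The quotient of an elliptic curve by inversion is $\bbP^1$. On a
singular fibre, $\iota$ interchanges $\Theta_1$ with $\Theta_5$ and
$\Theta_2$ with $\Theta_4$, and acts nontrivially on $\Theta_0$ and
$\Theta_3$. Put $R_k=\pi(\Theta_k)$. Then
$$\pi^*R_0=\Theta_0,\quad \pi^*R_1=\Theta_1+\Theta_5,\quad
\pi^*R_2=\Theta_2+\Theta_4,\quad \pi^*R_3=\Theta_3,$$
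which gives the stated chain. Since $e(C)=0$, we have
$e(Y)=12\cdot(5-2)=36$.

(2) If $s$ is one of the $4$ fixed sections, then $\pi^*\pi(s)=2s$, so
$\pi(s)^2=2s^2=-12$. The other $32$ sections are interchanged in pairs.
For these $\pi^*\pi(s)=s+\iota(s)$, so $\pi(s)^2=s^2=-6$. Different
orbits of sections are disjoint, hence so are their images.
\end{proof}

\begin{lemma}\label{num}
The pair $(Y,D)$ satisfies the hypotheses of Theorem \ref{unif}.
\end{lemma}

\begin{proof}
The components of $D$ are disjoint and isomorphic to the elliptic curve
$C$. By Lemma \ref{fix}, $\pi$ is branched only along components of
$D$. Hence
$$\pi^*(K_Y+D)=K_S+\Sigma\sim 6F+\Sigma .$$
Let $R\not\subset\Sigma$ be an irreducible curve on $S$. If $R$
dominates $C$, then $F\cdot R>0$ and $\Sigma\cdot R\ge0$. If $R$ lies
in a fibre, then $F\cdot R=0$ and $\Sigma\cdot R\ge6$ by \eqref{six}.
In both cases $(6F+\Sigma)\cdot R>0$. As $\pi$ is finite, this proves
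hypothesis (1). By \eqref{KS},
$$2(K_Y+D)^2=(6F+\Sigma)^2=12\cdot36-6\cdot36=216 .$$
So $(K_Y+D)^2=108=3e(Y)$, which is hypothesis (2).
\end{proof}

Proposition \ref{Y} now follows from Theorem \ref{unif}.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
By (c), the group
$$\SL_2(\bbZ/6\bbZ)/\{\pm1\}\cong
\SL_2(\bbZ/2\bbZ)\times\big(\SL_2(\bbZ/3\bbZ)/\{\pm1\}\big)
\cong S_3\times A_4$$
acts on $(Y,D)$, and acts faithfully on $C$. Its commutator subgroup
$G\cong\bbZ/3\bbZ\times(\bbZ/2\bbZ)^2$ has order $12$. A commutator of
automorphisms of $C$ acts trivially on the line $H^0(C,K_C)$, so it is
a translation. Hence $G$ acts freely on $C$, and therefore on $Y$. Put
$$Y_0=Y/G,\qquad D_0=D/G,\qquad C_0=C/G .$$
Since $Y\to Y_0$ is \'etale, $D_0$ is a disjoint union of smooth
elliptic curves, and $(Y_0,D_0)$ satisfies the hypotheses of Theorem
\ref{unif}. Also $e(Y_0)=36/12=3$. The $12$ cusps of $C$ form one
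$G$-orbit, so Lemma \ref{shape} gives statement (1).

The preimage of $G$ in $\SL_2(\bbZ/2\bbZ)\times\SL_2(\bbZ/3\bbZ)$ is
$\bbZ/3\bbZ\times Q_8$, where $Q_8$ is the quaternion group. The two
factors are transitive on the nonzero vectors of $(\bbZ/2\bbZ)^2$ and
of $(\bbZ/3\bbZ)^2$, respectively. So two of the $36$ sections lie in
the same orbit if and only if they have the same order. There are $1$,
$3$, $8$, $24$ sections of order $1$, $2$, $3$, $6$. They give four
$G$-orbits of components of $D$, of sizes $1$, $3$, $4$, $12$. These
sizes are the degrees over $C_0$ of the four components of $D_0$. By
Lemma \ref{shape} (2), their self-intersections are
$$\frac{1\cdot(-12)}{12}=-1,\quad \frac{3\cdot(-12)}{12}=-3,\quad
\frac{4\cdot(-6)}{12}=-2,\quad \frac{12\cdot(-6)}{12}=-6 .$$
This proves statement (2).

For the corollary, pull back $(Y_0,D_0)$ by a connected \'etale cover
of $C_0$ of degree $m$, and apply Theorem \ref{unif}.
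\end{proof}

\begin{remark}
(1) The curves $R_0,\dots,R_3$ meet $D$ in $4,6,6,4$ points. For $Y_0$
we have $d=20$, and \eqref{nodes} reads
$$4\cdot16+10\cdot10+16\cdot4=228=4\cdot19\cdot3 .$$

(2) There is a simple affine model. The curve $C_0$ is the modular
curve of the commutator subgroup of $\SL_2(\bbZ)/\{\pm1\}$, and
$\eta^4$ is a form of weight $2$ for this group, where $\eta$ is
Dedekind's function. Take suitable constant multiples of
$\wp/\eta^4$, $g_2/\eta^8$, $g_3/\eta^{12}$ as coordinates $x$, $a$,
$b$. Away from the singular fibre, $Y_0\setminus D_0$ is then the set
of $(a,b,x)\in\bbC^3$ such that $4a^3+27b^2=1$ and $x$ is not the
abscissa of a point of order $2$, $3$ or $6$ on the curve
$y^2=x^3+ax+b$.
\end{remark}

The proof of Lemma \ref{num} also shows that $(S,\Sigma)$ satisfies the
hypotheses of Theorem \ref{unif}, since $216=3e(S)$. By \eqref{KS},
$\kappa(S)=1$. This is the known properly elliptic example.

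\section{The Case : Rational or of Kodaira Dimension Zero}

Fake projective planes are of general type and have Euler number $3$.
So Theorem \ref{main2} will follow from Proposition \ref{genus},
Section 3, and the following:

\begin{proposition}\label{rest}
There are complex hyperbolic surfaces with Euler number $3$ which are
birational to an abelian surface, a rational surface, a bielliptic
surface, a K3 surface and an Enriques surface, respectively.
\end{proposition}

Call a finite union $L$ of smooth elliptic curves on an abelian surface
$A$ a {\it quadruple arrangement} if its singular set $P$ is nonempty
and exactly $4$ of the curves pass through each point of $P$. Distinct
elliptic curves on $A$ meet transversally. The preimage of a quadruple
arrangement under an isogeny is again one. For $G=\{1\}$ the next lemma
is Hirzebruch's construction \cite{Hi}.

\begin{lemma}\label{arr}
Let $L\subset A$ be a quadruple arrangement, and $G$ a finite group of
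automorphisms of the variety $A$ preserving $L$. Suppose that all fixed
points of nontrivial elements of $G$ lie in $L\setminus P$. Then $A/G$
is birational to a complex hyperbolic surface with Euler number
$|P|/|G|$.
\end{lemma}

\begin{proof}
Let $X$ be the blow-up of $A$ at $P$, $N$ the exceptional divisor, and
$D$ the proper transform of $L$. Then $K_X+D=N+D$. This divisor has
degree $0$ on each component of $D$ and degree $3$ on each component of
$N$. So its square is $3|P|=3e(X)$. Its support is the preimage of the
ample divisor $L$, so it has positive degree on every other curve. By
Theorem \ref{unif}, $X\setminus D$ is a complex hyperbolic surface. By
hypothesis $G$ acts freely on it, and the quotient is the required
surface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rest}]
We use two arrangements. Let $T=\bbC/\bbZ[\omega]$. Hirzebruch's
arrangement $L_1\subset T\times T$ consists of the curves
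$$z=0,\quad w=0,\quad w=z,\quad w=-\omega z .$$
Since $1+\omega$ is a unit, any two of them meet only at the origin.
Thus $L_1$ is a quadruple arrangement with $|P|=1$.

\medskip
(1) {\it Abelian.} Pull back $L_1$ by an isogeny of degree $3$, and
take $G=\{1\}$.

\medskip
(2) {\it Rational.} Put $\theta=1-\omega$ and
$A=(\bbC/\theta\bbZ[\omega])^2$. The natural map $A\to T\times T$ has
degree $9$, so the preimage of $L_1$ has $|P|=9$. The automorphism
$$\sigma(z,w)=(\omega z+1,\ \omega w)$$
of $A$ has order $3$. It lifts multiplication by $\omega$, and so
preserves the arrangement. At a fixed point we have
$z\in\theta^{-1}+\bbZ[\omega]$ and $w\in\bbZ[\omega]$. The image of
such a point in $T\times T$ lies on $w=0$ and is not the origin. Thus
Lemma \ref{arr} applies, and gives Euler number $3$.

Moving the origin to a fixed point, we identify $\sigma$ with the map
$(x_1,x_2)\mapsto(\omega x_1,\omega x_2)$ on the product of the curves
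$y_j^2=x_j^3+1$, $j=1,2$. The invariant function field is generated by
$t=x_2/x_1$, $y_1$, $y_2$, with the relation
$y_2^2-1=t^3(y_1^2-1)$. This is a smooth conic over $\bbC(t)$ with the
rational point $(1,1)$. Hence $A/\langle\sigma\rangle$ is rational.

\medskip
For the other cases let $E=\bbC/\bbZ[i]$ and $h=(1+i)/2$. Holzapfel's
arrangement $L_2\subset E\times E$ consists of the $8$ curves
$$w=i^kz\ \ (k=0,1,2,3),\qquad z=\tfrac12,\quad z=\tfrac i2,\qquad
w=\tfrac12,\quad w=\tfrac i2 .$$
All four graphs pass through $(0,0)$ and $(h,h)$. Each of the $4$
points of $\{\frac12,\frac i2\}^2$ lies on two graphs, one vertical
curve and one horizontal curve. The graphs of $i^k$ and $i^l$ meet in
$|i^k-i^l|^2$ points, and every other pair of nonparallel curves meets
once, so there are no further intersections. Thus $L_2$ is a quadruple
arrangement with $|P|=6$, and $P$ consists of $2$-torsion points. Since
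$ih=h$ and $h+\frac12=\frac i2$ in $E$, the arrangement is preserved by
translation by $(h,h)$. It is also preserved by the sign changes of $z$
and of $w$.

\medskip
(3) {\it Bielliptic.} The involution $(z,w)\mapsto(z+h,\,h-w)$
preserves $L_2$ and has no fixed point. The quotient is bielliptic, and
Lemma \ref{arr} gives Euler number $6/2=3$. (This case is also covered
by \cite{DS2}.)

\medskip
(4) {\it K3.} The involution $\tau(z,w)=(h-z,\,h-w)$ preserves $L_2$.
Its fixed points are the pairs with
$z,w\in\{(\pm1\pm i)/4\}$. These $4$ points of $E$ form one orbit
under multiplication by $i$, so each fixed point lies on one of the
graphs. No fixed point is $2$-torsion, so none lies in $P$. The
quotient is a Kummer surface, and Lemma \ref{arr} gives Euler number
$6/2=3$.

\medskip
(5) {\it Enriques.} Let $A=(\bbC/2\bbZ[i])\times E$. The natural map
$A\to E\times E$ has degree $4$. Let $A'$ be the quotient of $A$ by the
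translation $(z,w)\mapsto(z+i,w)$, so that
$$A'=\big(\bbC/(2\bbZ+i\bbZ)\big)\times E$$
is a double cover of $E\times E$. The preimage of $L_2$ in $A'$ has
$|P|=12$. It is preserved by the involutions
$$\tau'(z,w)=(h-z,\ h-w),\qquad \gamma(z,w)=(z+1,\ -w).$$
They commute, as $2h\in\bbZ[i]$, and their product is
$$\gamma\tau'(z,w)=(h+1-z,\ w-h).$$
Neither $\gamma$ nor $\gamma\tau'$ has a fixed point, since each
translates one coordinate nontrivially. The fixed points of $\tau'$ map
to fixed points of $\tau$, so by (4) they are smooth points of the
arrangement. Lemma \ref{arr} applies to
$G=\langle\tau',\gamma\rangle$, and gives Euler number $12/4=3$.
Finally, $\gamma$ induces a fixed-point-free involution of the Kummer
surface $A'/\langle\tau'\rangle$, and hence of its minimal resolution.
So $A'/G$ is birational to an Enriques surface.
\end{proof}

This completes the proof of Theorem \ref{main2}.

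\bigskip\noindent
{\bf Question:} Can a smooth toroidal compactification be a rational
surface?

\begin{remark}
Such a surface $Y$ would have $e(Y)\ge13$. Otherwise
$K_Y^2=12-e(Y)\ge0$, and $-K_Y$ is effective by Riemann--Roch. This is
impossible, since $K_Y+D$ is nef and
$-K_Y\cdot(K_Y+D)=-(K_Y+D)^2<0$.
\end{remark}

\end{document}
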